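\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\dtau}{\frac{\mathrm d}{\mathrm d\tau}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Vortices with horizontal dissipation]
{Self-Similar Vortices and Large-Data Decay for the 2D Navier--Stokes Equations with Horizontal Dissipation}
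\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
With full viscosity, every planar flow with integrable vorticity converges to the Lamb--Oseen vortex of the same circulation. When the dissipation $\Lambda_1^{2s}$ acts in one direction only, the known stability results on $\R^2$ concern small data, and for $s=1$ they also assume a symmetry. We show that a nonzero circulation generates a shear which replaces the missing vertical dissipation. For $\frac12<s<1$, every smooth compactly supported vorticity with nonzero circulation converges, after rescaling, to one universal profile. For the horizontal Laplacian, $s=1$, and any nonzero circulation, the vorticity of the opposite sign disappears as $t\to\infty$. If the circulation is also below a threshold that is independent of the data, the solution converges to a self-similar vortex, and the vorticity and its derivatives decay at the rates of the fully viscous equations. No symmetry, no sign condition and no bound on any norm of the data is assumed. The decay is strictly faster than for the linearized equation.
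\end{abstract}

\maketitle

\section{Introduction}

Fluid models that keep the viscous term in one direction only are used for thin layers and other flows with widely separated length scales. We study the basic planar model
\begin{equation}\label{NS}
\begin{cases}
\partial_tu+\nu\Lambda_1^{2s}u+u\cdot\nabla u=-\nabla p,\qquad (t,x)\in\R^+\times\R^2,\\
\nabla\cdot u=0,\qquad u|_{t=0}=u_0,
\end{cases}
\end{equation}
where $\Lambda_1=(-\partial_1^2)^{1/2}$ and $\frac12<s\le1$. Replacing $u$ by $\nu^{-1}u(t/\nu,x)$, we take $\nu=1$. The vorticity $\omega=\partial_1u_2-\partial_2u_1$ then solves
\begin{equation}\label{vort}
\partial_t\omega+u\cdot\nabla\omega+\Lambda_1^{2s}\omega=0,\qquad u=K*\omega,\qquad K(x)=\frac{(-x_2,x_1)}{2\pi|x|^2}.
\end{equation}
The circulation $\Gamma=\int\omega\dd x$ is conserved. In these units it is the circulation Reynolds number.

The two classical neighbours of \eqref{NS} behave in opposite ways. For the Euler equations the vorticity gradient can grow without bound \cite{KS,CJ}. For the Navier--Stokes equations, Gallay and Wayne \cite{GW} proved that every solution with $\omega_0\in L^1$ approaches the self-similar Lamb--Oseen vortex with circulation $\Gamma$; small data had been treated by Giga and Kambe \cite{GK}. For isotropic fractional dissipation see \cite{HLZ}. The main question about \eqref{NS}, raised in \cite{WWZ,SWZ,PZ}, is which of the two behaviours it follows.

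Well-posedness for $s=1$ is studied in \cite{LZZ,CG}. When the domain is periodic in $x_1$, a Poincar\'e inequality leads to stability \cite{DWXZ,CG}. On $\R^2$, Wang, Wu and Zhu \cite{WWZ} proved stability and decay for small data when $s<1$, using vertical weights for $s$ close to $1$. Shen, Wu and Zhu \cite{SWZ} removed these weights by a hierarchy of time-weighted energies. Paicu and Zhu \cite{PZ} recently reached $s=1$, for small localized data whose vorticity is odd in the dissipative variable. These three results are perturbative, and they concern finite-energy flows. For integrable vorticity, finite energy forces $\Gamma=0$.

We consider large data, and mainly the generic case $\Gamma\ne0$. Our aim is an analogue of the Gallay--Wayne theorem. By the symmetry $\omega\mapsto-\omega(x_1,-x_2)$ we may assume $\Gamma>0$. There are three difficulties.

\begin{enumerate}
\item[$\bullet$] \textit{The vertical scale.}
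The linear equation does not spread the vorticity in $x_2$, so the vertical scale must come from the nonlinearity. Put
\[
\alpha=\frac1{2s},\qquad \beta=1-\alpha\in\Big(0,\frac12\Big].
\]
A layer of length $t^\alpha$ induces a velocity of size $\Gamma t^{-\alpha}$, and hence vertical displacements of size $\Gamma t^\beta$. For $t\ge1$ we therefore write
\begin{equation}\label{scale}
\omega(t,x)=\frac1t\,w\Big(\tau,\frac{x_1}{t^\alpha},\frac{x_2}{\Gamma t^\beta}\Big),\qquad \tau=\log t,
\end{equation}
so that $w=w(\tau,X,Y)$ has integral one. The aspect ratio of the layer is $\ep=\Gamma t^{\beta-\alpha}$. When it is small, $w$ should obey $\partial_\tau w=\cL_0w$, where
\begin{equation}\label{L0}
\begin{gathered}
\cL f=-\Lambda_1^{2s}f+\partial_X(\alpha Xf)+\partial_Y(\beta Yf),\qquad \cL_0=\cL-b(X)\partial_Y,\\
b(X)=\frac1{2\pi}\int_0^\infty \sin(X\xi)\,e^{-\xi^{2s}}\dd\xi .
\end{gathered}
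\end{equation}
The shear $b$ converts horizontal diffusion into vertical spreading, as in Taylor dispersion \cite{Tay}.

\item[$\bullet$] \textit{The roughness of the shear.}
For a prescribed smooth shear, this mechanism is captured by hypocoercive functionals \cite{Vil,BCZ}. Here the shear is produced by $w$, and a priori nothing controls the vertical scales of $w$. We use instead a two-point functional in the spirit of Bony \cite{Bony}, which tolerates errors that are merely bounded. The errors are controlled, on average in $\tau$, by the entropy dissipation. For the use of that quantity in the isotropic equations see \cite{GW,FHM}.

\item[$\bullet$] \textit{The critical case.}
If $s<1$, then $\ep\to0$. If $s=1$, then $\ep=\Gamma$, and the strength of the nonlinearity is measured by the scale-invariant norm $\|\omega\|_{L^1}$, which may be much larger than $\Gamma$. In \cite{GW} this norm is shown to tend to $\Gamma$ by parabolic compactness and the strong maximum principle. Neither is available here. We show that vorticity can concentrate only on horizontal segments where $u_2$ is constant, and that this is incompatible with the far field of a vortex. A logarithmic transform, as in Nash \cite{Nash}, and compensated compactness \cite{Tar} then force the two signs to meet.
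\end{enumerate}

We first state the result for fractional dissipation.

\begin{theorem}\label{thm1}
Let $\frac12<s<1$ and $\omega_0\in C_c^\infty(\R^2)$.

\textup{(i)} For every $k\in\mathbb N$ and every value of $\Gamma$, including zero,
\[
\sup_{t\ge0}\|\omega(t)\|_{H^k}^2+\int_0^\infty\|\Lambda_1^s\omega\|_{H^k}^2\dd t<\infty .
\]

\textup{(ii)} There are $\kappa>0$ and a probability density $W_s\in L^2(\R^2)$ with $\cL_0W_s=0$, both depending only on $s$, such that whenever $\Gamma>0$,
\[
\|w(\tau)-W_s\|_{L^1\cap L^2}=O(e^{-\kappa\tau})\qquad\text{as }\tau\to\infty .
\]
In particular $t\|\omega(t)\|_{L^2}^2\to\Gamma\|W_s\|_{L^2}^2$, and $\|\omega(t)\|_{H^k}=O(t^{-\sigma})$ for all $k$ and all $\sigma<\frac12$.
\end{theorem}

For the horizontal Laplacian we prove the following two theorems.

\begin{theorem}\label{thm2}
Let $s=1$ and $k\in\mathbb N$. There are $\Gamma_k,\kappa>0$, depending only on $k$, with the following property. For each $\Gamma\in(0,\Gamma_k]$ there is a probability density $W_{1,\Gamma}\in W^{k,1}\cap W^{k,\infty}$ such that
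\[
\frac1t\,W_{1,\Gamma}\Big(\frac{x_1}{\sqrt t},\frac{x_2}{\Gamma\sqrt t}\Big)
\]
solves \eqref{vort}, and such that for every $\omega_0\in C_c^\infty(\R^2)$ with circulation $\Gamma$,
\[
\|w(\tau)-W_{1,\Gamma}\|_{W^{k,1}\cap W^{k,\infty}}=O(e^{-\kappa\tau})\qquad\text{as }\tau\to\infty .
\]
In particular, for large $t$,
\[
\|\nabla^j\omega(t)\|_{L^q}\approx t^{-1-\frac j2+\frac1q},\qquad 0\le j\le k,\quad 1\le q\le\infty .
\]
\end{theorem}

\begin{theorem}\label{thm3}
Let $s=1$, and let $\omega_0\in C_c^\infty(\R^2)$ have any circulation $\Gamma\ne0$. Then
\[
\lim_{t\to\infty}\|\omega(t)\|_{L^1}=|\Gamma| .
\]
\end{theorem}

\begin{remark}
If $\Gamma\neq0$, the solution of the linearized equation has $L^2$ norm comparable to $t^{-\frac1{4s}}$. Theorems \ref{thm1} and \ref{thm2} give the faster rate $t^{-\frac12}$ of the fully viscous equations. Thus the nonlinearity is not a perturbation, however small the data.
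\end{remark}

\begin{remark}\label{rem:law}
Let $L_t$ be the L\'evy process with $\mathbb Ee^{i\xi L_t}=e^{-t|\xi|^{2s}}$. The proof shows that $W_s$ is the density of the pair
\[
\Big(L_1,\ \int_0^1t^{-\alpha}b(t^{-\alpha}L_t)\dd t\Big).
\]
In particular it is supported in a horizontal strip.
\end{remark}

\begin{remark}
Theorem \ref{thm3} fails for $\Gamma=0$: if $\omega_0$ is odd in $x_2$ and nonnegative for $x_2>0$, then $\|\omega(t)\|_{L^1}$ is constant. Theorem \ref{thm2} restricts only the conserved number $\Gamma$, and the positive and negative parts of $\omega_0$ may be arbitrarily large. For $s=1$ and large $\Gamma$ we prove Theorem \ref{thm3}, but not convergence to a self-similar vortex.
\end{remark}

\paragraph{\textbf{Notations.}}
We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\R^2)$, $f_\pm=\max(\pm f,0)$, $Z=(X,Y)$ and $\langle Z\rangle=(1+|Z|^2)^{1/2}$. The operator $\Lambda_1$, the difference $\delta_hf=f(\cdot+h,\cdot)-f$ and the Fourier transform $\widehat f(\xi,Y)=\int e^{-iX\xi}f\dd X$ always act on the first variable. We set
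\[
\widehat G(\xi)=e^{-|\xi|^{2s}},\qquad B^0=(0,b(X)),\qquad \theta=\frac{2s-1}{6}.
\]
Then $\widehat b=-\frac i2\sgn(\xi)\widehat G$. The function $b$ is real analytic and nonconstant, and it is bounded together with all its derivatives. The letters $C$ and $c$ denote positive constants. We write $f\lesssim g$ for $f\le Cg$, and $f\approx g$ for a two-sided bound.

Section 2 contains the tools. Section 3 proves Theorem \ref{thm1}, and proves Theorem \ref{thm2} assuming Theorem \ref{thm3}. Section 4, which does not use Section 3, proves Theorem \ref{thm3}.

\section{Preliminaries}

We use the following standard facts, which follow from the maximum principle \cite{CC} and the usual energy method \cite{MB}. For $\omega_0\in L^1\cap H^k$ with $k\ge2$, equation \eqref{vort} has a unique global solution in this class. Each norm $\|\omega(t)\|_{L^q}$ is nonincreasing, so $u$ is uniformly bounded. If $\omega_0\in C_c^\infty$, then on bounded time intervals $\omega$ is supported in a horizontal strip and $\langle x\rangle\omega$ is bounded in $L^1\cap H^k$ for all $k$. If also $s=1$, then $\omega(t)$ is a Schwartz function.

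For $\ep>0$ define $V[f]$ and $B[f]$ by
\begin{equation}\label{BS}
\begin{gathered}
\widehat{V[f]}(\xi,Y)=\frac12\int_\R\big(\sgn(Y'-Y),\,-i\sgn\xi\big)\,e^{-\ep|\xi||Y-Y'|}\widehat f(\xi,Y')\dd Y',\\
B[f]=(\ep V_1[f],V_2[f]).
\end{gathered}
\end{equation}
For $\ep=1$ this is the Biot--Savart law, $V[f]=K*f$. In general $V$ commutes with derivatives, and
\begin{equation}\label{divcurlV}
\ep\partial_XV_1+\partial_YV_2=0,\qquad \ep\partial_XV_2-\partial_YV_1=f .
\end{equation}
With $\bar f=\int_{\R^2}f$, put
\begin{gather*}
a(f)=\int_\R\|f(\cdot,Y)\|_{H^s(\R)}\dd Y,\qquad
e(f)=\int_\R\Big|\int_{-\infty}^X\Big(\int_\R f(X',Y)\dd Y-\bar fG(X')\Big)\dd X'\Big|\dd X,\\
\eta(f)=\ep^{-\frac23}e(f)+\ep^{\frac13}\|Yf\|_{L^1}.
\end{gather*}

\begin{lemma}\label{lem:BS}
For $0<\ep\le1$, with constants depending only on $s$,
\begin{gather}
\sup_Y\|V[f]\|_{L^2_X}\le\int_\R\|f\|_{L^2_X}\dd Y,\qquad \|V[f]\|_{L^\infty}\lesssim a(f),\label{V1}\\
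\big\|B[f]-\bar f\,(0,e^{-\ep|Y|\Lambda_1}b)\big\|_{L^\infty}\lesssim\eta(f)+\ep^\theta\big(|\bar f|+a(f)\big).\label{V2}
\end{gather}
\end{lemma}

\begin{proof}
Estimate \eqref{V1} follows from Minkowski's inequality and from $\|\widehat g\|_{L^1}\lesssim\|g\|_{H^s}$. It also covers the first component in \eqref{V2}. For the second component, we have
\[
\big|\widehat{V_2[f]}(\xi,Y)-\bar f\,e^{-\ep|\xi||Y|}\,\widehat b(\xi)\big|\le|\xi|\big(\ep\|Yf\|_{L^1}+e(f)\big).
\]
The frequencies $|\xi|\le\ep^{-1/3}$ therefore contribute at most $C\eta(f)$. By the Cauchy--Schwarz inequality, the others contribute at most $C\ep^{(s-1/2)/3}(|\bar f|+a(f))$.
\end{proof}

The next lemma supplies the scale-invariant information that is available for large data.

\begin{lemma}\label{lem:ent}
Let $\omega_0\in C_c^\infty$ and $t_1\ge1$. Let $\rho^\pm\ge0$ solve $\partial_t\rho+u\cdot\nabla\rho+\Lambda_1^{2s}\rho=0$ with $\rho^\pm(t_1)=\omega_\pm(t_1)$, so that $\omega=\rho^+-\rho^-$. Put $\cI(t)=\sum_\pm\|\Lambda_1^s\sqrt{\rho^\pm(t)}\|^2$. Then
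\[
\int_{t_1}^T\cI\dd t\le\tfrac12\|\omega(t_1)\|_{L^1}\log T+C\qquad(T\ge t_1),
\]
where $C$ depends on the solution and on $t_1$.
\end{lemma}

\begin{proof}
Let $\rho=\rho^\pm$. We have $\ddt\int\rho\log\rho\le-4\|\Lambda_1^s\sqrt\rho\|^2$. For $s<1$ this follows from the singular integral form of $\Lambda_1^{2s}$ and from $(r-r')(\log r-\log r')\ge4(\sqrt r-\sqrt{r'})^2$. It is justified by replacing $\log\rho$ with $\log(\rho+\sigma)$ and letting $\sigma\downarrow0$.

Both $u$ and $\Lambda_1^{2s}\langle x\rangle$ are bounded, the latter because $s>\frac12$. Hence $\int\langle x\rangle\rho(T)\le CT$. The inequality $\rho\log\rho\ge\rho\log q-q$ with $q=T^{-2}e^{-|x|/T}$ now gives $\int\rho\log\rho\,(T)\ge-2\log T\int\rho-C$. Summing over the two signs proves the claim.
\end{proof}

The limit operator contracts a weak norm. For a function or measure $f$ with zero integral and finite first moment, let $|f|_*=\sup\int f\varphi$. The supremum is over the functions $\varphi$ that are $1$-Lipschitz for the distance
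\[
d(Z,Z')=2\beta^{-1}\|b'\|_{L^\infty}|X-X'|+|Y-Y'| .
\]
Note that $\|f\|_{H^{-3}}\lesssim|f|_*$.

\begin{lemma}\label{lem:weak}
If $\partial_\tau f=\cL_0f-\nabla\cdot F$ and $\bar f=0$, then
$\dtau|f|_*\le-\frac\beta2|f|_*+C\|F\|_{L^1}$.
\end{lemma}

\begin{proof}
The operator $\cL_0$ is the forward generator of the process
\[
\mathrm dX=-\alpha X\dd\tau+\mathrm dL_\tau,\qquad \mathrm dY=(b(X)-\beta Y)\dd\tau .
\]
Since $\alpha\ge\beta$, two trajectories driven by the same noise satisfy $\dtau d\le-\frac\beta2d$. Hence $|e^{\tau\cL_0}f|_*\le e^{-\beta\tau/2}|f|_*$. We conclude by Duhamel's formula and $|\nabla\cdot F|_*\lesssim\|F\|_{L^1}$.
\end{proof}

Finally we recall the div--curl lemma of Murat and Tartar \cite{Tar,Ev}. In the form below, the divergences are bounded as measures and in $W^{-1,4}$, and hence precompact in $H^{-1}$.

\begin{lemma}\label{lem:dc}
Let $(m_n,F_n)$ and $(m_n',F_n')$ be vector fields on $\R^2$ supported in a fixed compact set. Assume that they converge weakly in $L^4$ to $(m,F)$ and $(m',F')$, and that their divergences are bounded in total variation. Then $\int(m_nF_n'-F_nm_n')\to\int(mF'-Fm')$.
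\end{lemma}

\section{Energy Estimates and the Proofs of Theorems \ref{thm1} and \ref{thm2}}

\subsection{Construction of the energy framework}

Let $\Gamma>0$. In the variables \eqref{scale} we have $u=\Gamma t^{-\alpha}V[w]$, and \eqref{vort} becomes
\begin{equation}\label{weq}
\partial_\tau w+B[w]\cdot\nabla w=\cL w,\qquad \ep(\tau)=\Gamma e^{-(\alpha-\beta)\tau}.
\end{equation}
We use the following weight $\phi$ and number $\lambda>0$:
\[
\begin{aligned}
&\phi=(1+X^2+Y^{2m})^{\frac12},&&\lambda=\alpha-\tfrac12,&&\text{if }s<1,\\
&\phi=\langle Z\rangle^m,&&\lambda=\tfrac{m-1}2,&&\text{if }s=1 .
\end{aligned}
\]
Here $m\ge\max(4,\alpha/\beta)$ is an integer, which is fixed once and for all when $s<1$. Put
\[
\cD(f)^2=\|\phi f\|^2+\|\Lambda_1^s(\phi f)\|^2 .
\]
Multiplication by $1/\phi(\cdot,Y)$ has norm $O(\langle Y\rangle^{-1})$ on $H^s(\R)$, and $\langle Y\rangle/\phi\in L^2$. Therefore
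\begin{equation}\label{emb}
a(f)\lesssim\cD(f),\qquad \|\langle Y\rangle f\|_{L^1}\lesssim\|\phi f\| .
\end{equation}

The following lemma extracts the effect of the shear. It uses no derivative of the velocity.

\begin{lemma}\label{lem:hyp}
Fix $s$, $m$ and $j\ge3$. There are a quadratic form $\cF$ and a constant $C$, depending only on $s,m,j$, such that
\begin{equation}\label{Feq}
\big|\cF(f)-\|\phi f\|^2\big|\le\tfrac12\|\phi f\|^2+C\|f\|_{H^{-j}}^2
\end{equation}
and the following holds. Let $\partial_\tau f+B\cdot\nabla f=\cL f+S$, where $\nabla\cdot B=0$ and
\begin{equation}\label{Bhyp}
|B|\le\|b\|_{L^\infty}+\delta(\tau),\qquad |B-B^0|\le\delta(\tau)\langle Y\rangle .
\end{equation}
Then
\begin{equation}\label{hyp}
\begin{split}
\dtau\cF(f)+\|\Lambda_1^s(\phi f)\|^2+\lambda\|\phi f\|^2
\le{}&C\delta\|\phi f\|^2+C\|f\|_{H^{-j}}^2\\
&+\big(3\|\phi f\|+C\|f\|_{H^{-j}}\big)\|\phi S\| .
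\end{split}
\end{equation}
\end{lemma}

\begin{proof}
{\bf The weighted energy.} Since $\alpha+\beta=1$,
\[
\frac12\dtau\|\phi f\|^2+\langle\phi^2f,\Lambda_1^{2s}f\rangle
=\int\Big(\frac12+\frac{\big(B-(\alpha X,\beta Y)\big)\cdot\nabla\phi}{\phi}\Big)\phi^2f^2+\langle\phi f,\phi S\rangle .
\]
As $|Z|\to\infty$, we have $|\nabla\phi|/\phi\to0$ and $\liminf\,(\alpha X,\beta Y)\cdot\nabla\phi/\phi\ge\lambda+\frac12$.

Write $\langle\phi^2f,\Lambda_1^{2s}f\rangle=\|\Lambda_1^s(\phi f)\|^2-\mathrm{Err}$. For $s=1$, $\mathrm{Err}=\|f\partial_X\phi\|^2$. For $s<1$, the weight is $1$-Lipschitz in $X$, and so
\[
\mathrm{Err}=c_s\iiint\frac{(\phi(X,Y)-\phi(X',Y))^2}{|X-X'|^{1+2s}}f(X,Y)f(X',Y)
\lesssim\|f\|^2+\int\|f\|_{L^1_X}^2\dd Y\lesssim\|\phi^{\frac34}f\|^2 .
\]
In both cases there is a square $Q=[-R,R]^2$ such that
\begin{equation}\label{en}
\dtau\|\phi f\|^2+2\|\Lambda_1^s(\phi f)\|^2+\tfrac32\lambda\|\phi f\|^2
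\le C_0\|f\|_{L^2(Q)}^2+C\delta\|\phi f\|^2+2\|\phi f\|\|\phi S\| .
\end{equation}

{\bf The two-point functional.} Take $\zeta\in C_c^\infty(\R^2)$ equal to $1$ on $Q$, and an even function $0\le\chi\in C_c^\infty(-1,1)$ with $\int r^2\chi(r)\dd r=1$. For $0<\ell<1$ put $\chi_\ell(r)=\ell^{-3}\chi(r/\ell)$. Let $\cK$ be the self-adjoint Hilbert--Schmidt operator with kernel
\[
-\sgn(Y-Y')\,\big(b(X)-b(X')\big)\,\chi_\ell(X-X')\,\zeta(Z)\zeta(Z').
\]
With $\cL_0^*=-\Lambda_1^{2s}-\alpha X\partial_X+(b-\beta Y)\partial_Y$, we have
\[
\dtau\langle\cK f,f\rangle=2\langle\cL_0^*\cK f,f\rangle+2\langle(B-B^0)\cdot\nabla\cK f,f\rangle+2\langle\cK f,S\rangle .
\]
The operator $\nabla\cK$ is bounded on $L^2$, and $\cK f$ is supported in $\operatorname{supp}\zeta$. So the second term is at most $C_\ell\delta\|f\|^2$.

In the first term, we separate the contribution in which $\partial_Y$ falls on $\sgn(Y-Y')$. The rest is $\langle\cK'f,f\rangle$ for a fixed Hilbert--Schmidt operator $\cK'$. Put $g=\zeta f$. After symmetrization in $(X,X')$ the term $\beta Y$ cancels, and the separated contribution equals
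\[
-2\iiint\big(b(X)-b(X')\big)^2\chi_\ell(X-X')\,g(X,Y)g(X',Y)\dd X\dd X'\dd Y .
\]
This kernel is $O(\ell^{-1})$, is supported in $|X-X'|\le\ell$, and has integral $b'(X)^2+O(\ell)$ in $X'$. Also $\|\delta_hg\|\lesssim|h|^s\cD(f)$. It follows that
\begin{equation}\label{cross}
\dtau\langle\cK f,f\rangle\le-2\|b'g\|^2+C_1\ell^s\cD(f)^2+\langle\cK'f,f\rangle+C_\ell\delta\|f\|^2+2\|\cK f\|\|S\|,
\end{equation}
with $C_1$ independent of $\ell$.

{\bf Choice of the constants.} Let $\sigma>0$ be small. The function $b'$ has finitely many zeros in $[-R,R]$. Using $H^s(\R)\subset L^\infty(\R)$ on small neighbourhoods of them, we find $N$ such that
\[
C_0\|f\|_{L^2(Q)}^2\le2N\|b'g\|^2+\sigma\cD(f)^2 .
\]
Next fix $\ell$ with $NC_1\ell^s\le\sigma$. Since $\cK$ and $\cK'$ are compact on $L^2$,
\[
N\big(\|\cK f\|+\|\cK'f\|\big)\le\sigma\|f\|+C\|f\|_{H^{-j}} .
\]
Set $\cF(f)=\|\phi f\|^2+N\langle\cK f,f\rangle$. For $\sigma$ small, \eqref{Feq} holds, and \eqref{hyp} follows by adding \eqref{en} to $N$ times \eqref{cross}.
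\end{proof}

\subsection{A priori estimates}

Fix $t_1\geq1$ and $A$ with $\|\omega(t_1)\|_{L^1}\le A\Gamma$. Then $\|w(\tau)\|_{L^1}\le A$ for large $\tau$. If $s=1$, Theorem \ref{thm3} allows us to take $A=2$, and we do so. In Lemmas \ref{lem:L2} and \ref{lem:Hk}, the constants $C$, $c$ and the smallness thresholds for $\ep$ depend only on $s,m,k$ and $A$. \emph{For $s=1$ they are therefore independent of the data and of $\Gamma$.} Only the meaning of ``large $\tau$'' depends on the solution. If $s<1$, then $\ep$ is below any threshold for large $\tau$.

Write $a=a(w)$ and $\eta=\eta(w)$. We have $|e^{-\ep|Y|\Lambda_1}b|\le\|b\|_{L^\infty}$ and $|e^{-\ep|Y|\Lambda_1}b-b|\lesssim\ep|Y|$. By \eqref{V2}, the field $B=B[w]$ thus satisfies \eqref{Bhyp} with
\begin{equation}\label{delta}
\delta=C\big(\eta+\ep^\theta(1+a)\big).
\end{equation}

\begin{lemma}\label{lem:L2}
Let $s<1$, or let $s=1$ and $\Gamma$ be small. Then, for large $\tau$,
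\[
\|\phi w(\tau)\|^2+\int_\tau^{\tau+1}\cD(w)^2\le C .
\]
If $s=1$, then $\eta\le C\ep^{1/3}$ for large $\tau$. If $s<1$, then $\int_\tau^{\tau+1}\delta^2=O(e^{-c\tau})$, with $c$ depending only on $s$.
\end{lemma}

\begin{proof}
{\bf Estimate of $a$.} Since $H^s(\R)$ is an algebra, $\|\rho\|_{H^s}\lesssim\|\sqrt\rho\|_{H^s}^2$. Applied to the rescaled densities $\rho^\pm$, this gives $a\lesssim A+\Gamma^{-1}t\,\cI(t)$. Hence, by Lemma \ref{lem:ent},
\begin{equation}\label{mean}
\limsup_{\tau\to\infty}\frac1\tau\int_0^\tau a\le C .
\end{equation}

{\bf Estimate of $\eta$.} The function $P=\int_{-\infty}^X\big(\int w\dd Y-G\big)$ solves
\begin{equation}\label{Peq}
\partial_\tau P+\Lambda_1^{2s}P-\alpha X\partial_XP=-\ep\int_\R V_1[w]\,w\dd Y .
\end{equation}
By \eqref{V1}, this gives $\dtau e(w)\le-\alpha e(w)+C\ep a$. Since $|w|$ is a subsolution of \eqref{weq}, we also have $\dtau\|Yw\|_{L^1}\le-\beta\|Yw\|_{L^1}+Ca$. Because $\alpha-\frac23(\alpha-\beta)\ge\beta$, we obtain
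\begin{equation}\label{eta}
\eta'\le-\beta\eta+C\ep^{\frac13}a .
\end{equation}

{\bf Entrance into a bounded set.} Apply Lemma \ref{lem:hyp} to $w$, noting that $\|w\|_{H^{-3}}\lesssim A$. For a large constant $C_2$, the quantity $\cE=\cF(w)+C_2$ satisfies $\cE\ge1$, $\cE\approx1+\|\phi w\|^2$, and
\begin{equation}\label{E0}
\cE'+c\big(\cE+a^2+\cD(w)^2\big)\le C\delta\cE+C .
\end{equation}
Let $\mathcal Z=\log\cE+C_3\eta$ with $C_3$ large. By \eqref{delta} and \eqref{eta},
\[
\mathcal Z'\le\Big(-c-\eta+\frac C\cE\Big)-\frac{ca^2}\cE+C\ep^\theta(1+a).
\]
There is a constant $\mathcal Z_0$ such that the first bracket is at most $-c/2$ whenever $\mathcal Z\ge\mathcal Z_0$. For small $\ep$, \eqref{mean} shows that the long-time mean of the last term is less than $c/4$. So $\mathcal Z\le\mathcal Z_0$ at some arbitrarily late times. At any late time with $\mathcal Z=\mathcal Z_0$, Young's inequality gives
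\[
\mathcal Z'\le-\frac c2+C\ep^\theta+C\ep^{2\theta}e^{\mathcal Z_0}<0
\]
for small $\ep$. Hence $\mathcal Z\le\mathcal Z_0$ for all large $\tau$.

Now $\cE\le C$ and $\delta\le C(1+a)$, so \eqref{E0} bounds $\int_\tau^{\tau+1}(a^2+\cD(w)^2)$. The remaining claims follow from \eqref{eta} and \eqref{delta}.
\end{proof}

For $s=1$ the number $\lambda$ can be made as large as we wish. This allows us to control derivatives.

\begin{lemma}\label{lem:Hk}
Let $s=1$, $k\ge0$ and $m\ge4$. Put $E_k=\|\phi\nabla^kw\|$ and $D_k=\|\partial_X(\phi\nabla^kw)\|$. If $\Gamma$ is small in terms of $k$ and $m$, then for large $\tau$,
\[
E_k(\tau)^2+\int_\tau^{\tau+1}D_k^2\le C .
\]
\end{lemma}

\begin{proof}
The case $k=0$ is Lemma \ref{lem:L2}. Let $k\ge1$, and assume the claim for all smaller $k$ and all $m$. It suffices to treat large $m$. In this proof, $C_k$ denotes constants that do not depend on $m$, while $C$ may depend on $m$. The letter $h$ denotes nonnegative functions with $\int_\tau^{\tau+1}h\le C$ for large $\tau$.

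For $|\gamma|=k$, the function $f=\partial^\gamma w$ solves the equation of Lemma \ref{lem:hyp} with
\[
S=\frac k2f-\sum_{0<\mu\le\gamma}\binom\gamma\mu S_\mu,\qquad S_\mu=\partial^\mu B\cdot\nabla\partial^{\gamma-\mu}w .
\]
We estimate the products by
\begin{equation}\label{prod}
\|gg'\|\lesssim\sup_Y\|g\|_{L^2_X}\,\|g'\|^{\frac12}\|\partial_Xg'\|^{\frac12} .
\end{equation}
By \eqref{divcurlV}, $\partial_YB=(\ep^2\partial_XV_2-\ep w,\,-\ep\partial_XV_1)$. So for $|\mu|=i$, the field $\partial^\mu B$ is a sum of at most two parts. By \eqref{V1}, the first part satisfies
\[
\sup_Y\|\cdot\|_{L^2_X}\le C_k\int\|\partial_X\nabla^{i-1}w\|_{L^2_X}\dd Y\le C(D_{i-1}+E_{i-1}).
\]
For $i=1$ it is also bounded by $C_ka$. The second part occurs only if $\mu=(0,i)$. It equals $(-\ep\partial_Y^{i-1}w,0)$, and its norm in the same space is at most $C_k\ep(E_{i-1}E_i)^{1/2}$.

{\bf Estimate of $S_\mu$ for $|\mu|=1$.} The second part multiplies an $X$-derivative of $w$. Hence \eqref{prod} gives
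\[
\|\phi S_\mu\|\le C_ka(E_kD_k)^{\frac12}+C_k\ep(E_0E_1)^{\frac12}\|\phi\,\partial_X\nabla^{k-1}w\|^{\frac12}D_k^{\frac12}.
\]
If $k=1$, we use $\|\phi\partial_Xw\|\le C(1+D_0)$. If $k\ge2$, we use $E_0E_1\le C$. In both cases
\[
\|\phi S_\mu\|\le q\,(E_kD_k)^{\frac12},\qquad q=C_ka+C\ep(1+D_0).
\]
Lemma \ref{lem:L2} with $m=4$ bounds $\int_\tau^{\tau+1}a^2$ by an absolute constant. Thus $\int_\tau^{\tau+1}q^2\le C_k$ when $\ep$ is small.

{\bf Estimate of $S_\mu$ for $|\mu|=i\ge2$.} Here $i-1$ and $k+1-i$ are less than $k$. By \eqref{prod} and the induction hypothesis,
\[
\|\phi S_\mu\|\le C\big(1+D_{i-1}+E_k^{\frac12}\big)D_{k+1-i}^{\frac12}\le h\,(1+E_k)^{\frac12}.
\]

Apply Lemma \ref{lem:hyp} with $j=k+3$, so that $\|f\|_{H^{-j}}\le C$. Put $\cE=\sum_{|\gamma|=k}\cF(\partial^\gamma w)+C'$. If $C'$ is large in terms of $k$ and $m$, then
\[
\tfrac12(E_k^2+C')\le\cE\le2(E_k^2+C'),\qquad 3\|\phi f\|+C\|f\|_{H^{-j}}\le C_k\cE^{\frac12}.
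\]
Summing \eqref{hyp} over $\gamma$ and using Young's inequality, we get
\[
\cE'+\tfrac12D_k^2+\tfrac{m-1}4\cE\le\big(C_k(1+q^2)+C\delta\big)\cE+h\,\cE^{\frac34}.
\]
Choose $m$ large in terms of $k$, and then $\ep$ small. Since $\int_\tau^{\tau+1}\delta\le C\ep^\theta$, the mean of the bracket over every late unit interval is then at most $\frac{m-1}4-1$. Gr\"onwall's inequality for $\cE^{1/4}$ gives $\limsup\cE\le C$. The bound for $D_k$ follows by integration.
\end{proof}

For $s<1$ we bound the derivatives in the original variables. No assumption on $\Gamma$ is needed.

\begin{lemma}\label{lem:frac}
Let $\frac12<s<1$, let $k\ge3$ be an integer, and let $\omega_0\in L^1\cap H^{k-1}$. Then
\[
\sup_{t\ge0}\|\omega\|_{H^{k-1}}^2+\int_0^\infty\|\Lambda_1^s\omega\|_{H^{k-1}}^2\dd t<\infty .
\]
\end{lemma}

\begin{proof}
Constants may depend on $\omega_0$ here. Let $S_j=\psi(2^{-j}\Lambda_1)$, where $\psi$ is smooth, equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. Let $\Delta_j=S_j-S_{j-1}$.

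{\bf Estimate of the velocity.} For $1<q\le2$ put $d_q^2=\int_\R\|\delta_h\omega\|_{L^q}^2|h|^{-1-2s}\dd h$. Multiply \eqref{vort} by $|\omega|^{q-2}\omega$, and use the two inequalities
\begin{gather*}
(r-r')\big(|r|^{q-2}r-|r'|^{q-2}r'\big)\ge(q-1)|r-r'|^2(|r|+|r'|)^{q-2},\\
\|\delta_h\omega\|_{L^q}^2\le(2\|\omega\|_{L^q})^{2-q}\int|\delta_h\omega|^2\big(|\omega|+|\omega+\delta_h\omega|\big)^{q-2}.
\end{gather*}
We obtain $\ddt\|\omega\|_{L^q}^2+cd_q^2\le0$, so $d_q\in L^2(0,\infty)$. The kernel of $\Delta_j$ has mean zero, which gives $\|\Delta_j\omega\|_{L^q}\lesssim2^{-js}d_q$.

On frequencies $|\xi|\approx2^j$, the multiplier in \eqref{BS} with $\ep=1$ has norm $O(e^{-c2^j|Y-Y'|})$ on $L^q(\R)$. H\"older's inequality in $Y'$ and Bernstein's inequality therefore yield $\|\Delta_ju\|_{L^\infty}\lesssim2^{j(\frac2q-1-s)}d_q$. Since $s<1$, we may fix $q$ with $\frac2q>1+s$. Using both this exponent and the exponent $2$, we find
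\[
\|u\|_{L^\infty}+\sup_j2^{js}\|\Delta_ju\|_{L^\infty}\lesssim d:=d_2+d_q\in L^2(0,\infty).
\]

{\bf Estimate of the top order.} Put $E=\|\nabla^ku\|$ and $D=\|\Lambda_1^s\nabla^ku\|$. Up to sign, each first derivative of $u_2$ is $\partial_1$ of a component of $u$. Hence $\frac12(E^2)'+D^2$ is a finite linear combination of terms $T(u,u,u)$, where, omitting component indices,
\[
T(f,g,h)=\int\partial_1\partial^\mu f\,\partial^{\mu'}g\,\partial^\gamma h,\qquad|\mu|+|\mu'|=|\gamma|=k,\quad|\mu'|\ge1 .
\]
By the Gagliardo--Nirenberg--Moser product estimate,
\begin{equation}\label{Moser}
|T(f,g,h)|\lesssim\big(\|\partial_1f\|_{L^\infty}\|\nabla^kg\|+\|g\|_{L^\infty}\|\nabla^k\partial_1f\|\big)\|\nabla^kh\| .
\end{equation}
Write $T(u,u,u)=\sum_{j\in\mathbb Z}T_j$, where
\[
T_j=T(S_ju,S_ju,S_ju)-T(S_{j-1}u,S_{j-1}u,S_{j-1}u),
\]
and expand $S_j=S_{j-4}+\Delta_{j-3}+\dots+\Delta_j$. Every term of $T_j$ has an entry $\Delta_ju$. By the frequency supports, it vanishes if the other two entries are both $S_{j-4}u$. So at least two entries have the form $\Delta_iu$ with $j-3\le i\le j$. For these, $\|\nabla^k\Delta_iu\|\lesssim\min(E,2^{-js}D)$. Since $u$ is uniformly bounded, \eqref{Moser} gives
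\[
|T_j|\lesssim2^{j(1-s)}\,d\,ED\qquad\text{and}\qquad|T_j|\lesssim2^{j(1-2s)}\big(D^2+d\,ED\big).
\]
Use the first bound for $j\le J$ and the second for $j>J$, with $J$ large. Then $(E^2)'+D^2\le Cd^2E^2$. Gr\"onwall's inequality and the $L^2$ identity for $\omega$ finish the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

Part (i) is contained in Lemma \ref{lem:frac}. In the proof of (ii), multiplicative constants may depend on the solution, while exponents depend only on $s$.

Since $|w|$ is a subsolution of \eqref{weq},
\[
\dtau\int\langle Z\rangle|w|\le-\beta\int\langle Z\rangle|w|+C(1+\delta).
\]
By Lemma \ref{lem:L2}, the first moment of $|w|$ is therefore bounded. Fix a probability density $\varphi\in C_c^\infty(\R^2)$. Since $b$ is bounded, $e^{\sigma\cL_0}\varphi$ is supported in a horizontal strip that is independent of $\sigma\ge0$. Estimate \eqref{en}, applied to this function and to its gradient, gives
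\[
\|\phi\,e^{\sigma\cL_0}\varphi\|+\|\phi\nabla e^{\sigma\cL_0}\varphi\|\lesssim e^{C\sigma}.
\]

Let $\tau_0$ be large and $0\le T\le\tau_0$. On $[\tau_0,\tau_0+T]$ put $\tilde w=e^{(\tau-\tau_0)\cL_0}\varphi$ and $z=w-\tilde w$. With $B=B[w]$, the equation for $z$ can be written in two ways:
\[
\partial_\tau z=\cL_0z-\nabla\cdot\big((B-B^0)w\big),\qquad
\partial_\tau z+B\cdot\nabla z=\cL z-(B-B^0)\cdot\nabla\tilde w .
\]
By \eqref{emb}, $\|(B-B^0)w\|_{L^1}\lesssim\delta$. The first form and Lemmas \ref{lem:weak} and \ref{lem:L2} then give $|z(\tau)|_*\lesssim e^{-c(\tau-\tau_0)}$. The second form, Lemma \ref{lem:hyp} with $j=3$, and the rough bound $\|\phi z\|\lesssim e^{CT}$ give
\[
\dtau\cF(z)+\frac\lambda3\cF(z)\lesssim|z|_*^2+(\delta+\delta^2)e^{CT}.
\]
We integrate this inequality and use \eqref{Feq}. For large $\tau$ and $0\le T\le\tau/2$, we obtain
\[
\big\|\phi\big(w(\tau)-e^{T\cL_0}\varphi\big)\big\|\lesssim e^{-cT}+e^{CT-c\tau}.
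\]

Comparing two values of $T$ and letting $\tau\to\infty$ shows that $e^{T\cL_0}\varphi$ converges in $L^2(\phi^2)$, at rate $e^{-cT}$. The limit $W_s$ is a probability density with $\cL_0W_s=0$, and it does not depend on the solution. Taking $T=c'\tau$ with $c'$ small gives $\|\phi(w(\tau)-W_s)\|\lesssim e^{-\kappa\tau}$, which implies the stated convergence. The decay in $H^k$ follows by interpolation with part (i). \qed

\medskip
To verify Remark \ref{rem:law}, consider $\big(t^{-\alpha}L_t,\ t^{-\beta}\int_0^tr^{-\alpha}b(r^{-\alpha}L_r)\dd r\big)$. In the time $\tau=\log t$, this is a stationary Markov process with forward generator $\cL_0$ and finite first moment. By Lemma \ref{lem:weak}, its law is the limit of $e^{T\cL_0}\varphi$.

\subsection{Proof of Theorem \ref{thm2}}

Now $s=1$ and $\ep=\Gamma$, so \eqref{weq} is autonomous. Take $m=4$. Let $w$ and $\tilde w$ be two rescaled solutions with the same small $\Gamma$, or time translates of such solutions. By Lemmas \ref{lem:L2} and \ref{lem:Hk}, for large $\tau$ both satisfy $E_0+E_1\le C$, and hence $a\le C$ and $\delta\le C\ep^\theta$. Here and in the next four estimates, $C$ is an absolute constant.

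With $B=B[w]$, the difference $z=w-\tilde w$ has integral zero and solves
\[
\partial_\tau z+B\cdot\nabla z=\cL z-B[z]\cdot\nabla\tilde w .
\]
Put $\eta_z=\ep^{-2/3}e(z)$. By \eqref{V2} and \eqref{emb},
\[
\|B[z]\|_{L^\infty}\le C\eta_z+C\ep^\theta\cD(z).
\]
Subtract the equations \eqref{Peq} for $w$ and $\tilde w$, and use $\|V_1[w]z+V_1[z]\tilde w\|_{L^1}\lesssim\cD(z)$. This gives
\[
\dtau\eta_z^2\le-\tfrac12\eta_z^2+C\ep^{2\theta}\cD(z)^2 .
\]
Lemma \ref{lem:weak} with $F=(B-B^0)z+B[z]\tilde w$ gives
\[
\dtau|z|_*^2\le-\tfrac14|z|_*^2+C\eta_z^2+C\ep^{2\theta}\cD(z)^2 .
\]
For small $\ep$, Lemma \ref{lem:hyp} with $j=3$ and $\|\phi S\|\lesssim\|B[z]\|_{L^\infty}$ gives
\[
\dtau\cF(z)\le-\tfrac12\cD(z)^2+C|z|_*^2+C\eta_z^2 .
\]

Let $\mathcal G=\cF(z)+N_1|z|_*^2+N_2\eta_z^2$. Choose $N_1$ large, then $N_2$ large, and then $\ep$ small. We obtain
\[
\mathcal G\approx\|\phi z\|^2+|z|_*^2+\eta_z^2,\qquad \mathcal G'\le-c\,\mathcal G .
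\]
Thus $\|\phi z\|$ decays exponentially, at an absolute rate.

First take $\tilde w=w(\cdot+\sigma)$ with $0\le\sigma\le1$. The decay is uniform in $\sigma$, so $w(\tau)$ converges exponentially fast in $L^2(\phi^2)$ to a limit $W_{1,\Gamma}$ with integral one. Next take for $\tilde w$ any other solution with the same circulation. This shows that the limit depends only on $\Gamma$. By Theorem \ref{thm3}, the limit is nonnegative.

Choose $\Gamma_k$ so small that Lemma \ref{lem:Hk} applies up to order $k+3$. By interpolation, $\phi\nabla^j(w-W_{1,\Gamma})\to0$ exponentially fast in $L^2$ for $j\le k+2$. This implies the convergence in $W^{k,1}\cap W^{k,\infty}$. It also allows us to pass to the limit in \eqref{weq}, so $W_{1,\Gamma}$ is a stationary solution. Undoing the change of variables \eqref{scale} gives the self-similar solution and the two-sided decay rates. \qed

\section{The Proof of Theorem \ref{thm3}}

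In this section $s=1$ and $\Gamma>0$. Points of $\R^2$ are written $(x,y)$, and constants may depend on the solution. The norm $\|\omega\|_{L^1}=\Gamma+2\|\omega_-\|_{L^1}$ is nonincreasing. We assume that
\begin{equation}\label{contra}
\mathfrak m=\lim_{t\to\infty}\|\omega_-(t)\|_{L^1}>0
\end{equation}
and derive a contradiction.

\subsection{A rescaled sequence}

Take $\rho^\pm$ and $\cI$ from Lemma \ref{lem:ent} with $t_1=1$, and put $\rho=\rho^++\rho^-\ge|\omega|$. For functions of one variable,
\[
\|h^2\|_{L^2}\lesssim\|h\|_{L^2}^{3/2}\|h'\|_{L^2}^{1/2},\qquad \|(h^2)'\|_{L^2}\lesssim\|h\|_{L^2}^{1/2}\|h'\|_{L^2}^{3/2}.
\]
Apply these to $h=\sqrt{\rho^\pm}(\cdot,y)$, and use H\"older's inequality in $y$ and \eqref{V1}. We obtain
\begin{equation}\label{ub}
\sup_y\|u\|_{L^2_x}\lesssim\cI^{\frac14},\qquad \sup_y\|\partial_xu\|_{L^2_x}\lesssim\cI^{\frac34},\qquad\|u\|_{L^\infty}\lesssim\cI^{\frac12}.
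\end{equation}
By the Cauchy--Schwarz inequality, for every measurable $U\subset\R^2$,
\begin{equation}\label{BV}
\int_U|\partial_x\omega|\lesssim\Big(\cI\int_U\rho\Big)^{\frac12}.
\end{equation}

With $t=e^\tau$, put $J(\tau)=t\cI(t)$ and $M(\tau)^{10}=\int\big(1+\frac{x^2+y^2}t\big)^5\rho(t)$. The equation for $\rho$ and \eqref{ub} give
\[
M'\le-\tfrac12M+C(1+J^{\frac12}).
\]
Together with Lemma \ref{lem:ent}, this shows that $\int_0^\tau(J+M)\le C_1(1+\tau)$. Let $\tau_n$ maximize $\int_0^\tau(J+M)-2C_1\tau$ over $\tau\ge n$. Then $\int_{\tau_n}^{\tau_n+\sigma}(J+M)\le2C_1\sigma$ for all $\sigma>0$. In particular $M(\tau_n)\le2C_1$, and therefore $M(\tau_n+\sigma)\le C(1+\sigma)$.

Let $t_n=e^{\tau_n}$ and
\[
\omega_n(t,x,y)=t_n\,\omega(t_nt,\sqrt{t_n}\,x,\sqrt{t_n}\,y),\qquad t\ge1 .
\]
Define $u_n,\rho_n,\cI_n$ by the same scaling. Then $\omega_n$ solves \eqref{vort}. Uniformly in $n$, it satisfies \eqref{ub}, \eqref{BV} and
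\begin{equation}\label{good}
\int_1^T\cI_n\dd t\le C\log T,\qquad\int(1+x^2+y^2)^5\rho_n(t)\le Ct^{10}.
\end{equation}

The measures $\omega_n(t)$ are tight. They are weakly equicontinuous in $t$, because $\|u_n\|_{L^\infty}$ is bounded in $L^2_{\rm loc}(\mathrm dt)$. Along a subsequence they converge weakly, locally uniformly in $t$, to measures $\bar\omega(t)$ with total integral $\Gamma$. Put $v=K*\bar\omega$. Spatial mollifications of $u_n$ then converge locally uniformly to those of $v$. The mollification error for $K$ is small in $L^1$. Moreover, \eqref{ub} and $\partial_yu_2=-\partial_xu_1$ bound the $C^{1/2}(\R^2)$ seminorm of $u_{n,2}$ by $C\cI_n^{3/4}$. Consequently,
\begin{equation}\label{conv}
u_n\to v\ \text{ in }L^1_{\rm loc},\qquad u_{n,2}\to v_2\ \text{ in }L^1_{\rm loc}\big([1,\infty);C_{\rm loc}(\R^2)\big).
\end{equation}

Let $\cT_n=\partial_t+u_n\cdot\nabla-\partial_x^2$ and $f_n^\pm=(\omega_n)_\pm$. By Kato's inequality, $\cT_nf_n^\pm=-\varkappa_n$ for a measure $\varkappa_n\ge0$ on $(1,\infty)\times\R^2$. Its mass is
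\[
|\varkappa_n|=\|\omega_-(t_n)\|_{L^1}-\mathfrak m\longrightarrow0 .
\]
If $\gamma\in C^2[0,\infty)$ and $\gamma(0)=0$, then $r\mapsto\gamma(r_\pm)-\gamma'(0)r_\pm$ is locally $C^{1,1}$. Hence
\begin{equation}\label{ren}
\cT_n\gamma(f_n^\pm)=-\gamma'(0)\varkappa_n-\gamma''(f_n^\pm)|\partial_xf_n^\pm|^2 .
\end{equation}

Finally, to a Lipschitz function $f$ and a test function $\varphi(t,x,y)$ we associate the vector field $(m,F)=\int(1,u_{n,2})f\varphi\dd x$ in the $(t,y)$ plane. It satisfies
\begin{equation}\label{mom}
\partial_tm+\partial_yF=\int\Big(\varphi\,\cT_nf+f\,(\partial_t+u_n\cdot\nabla+\partial_x^2)\varphi\Big)\dd x .
\end{equation}

\subsection{Neither sign concentrates completely}

\begin{lemma}\label{lem:conc}
Neither $f_n^+$ nor $f_n^-$ tends to zero locally in measure on $\mathcal O=(2,3)\times\R^2$.
\end{lemma}

\begin{proof}
Suppose that one of the two sequences does, and call it $f_n$. Along a subsequence, $f_n\dd t\dd x\dd y$ converges weakly to a measure $\mu$ on $\mathcal O$. The $t$-marginal of $\mu$ has a bounded density.

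{\bf Step 1: $v_2$ is locally constant in $x$ where $\mu$ lives.} Put $g_n=f_n/(1+f_n)$. By \eqref{good} and our assumption, $g_n\to0$ in $L^2(2,3;L^1)$. Hence $\cT_ng_n\to0$ in distributions. By \eqref{ren}, $\cT_ng_n+\varkappa_n\ge0$, so $\cT_ng_n\to0$ locally in total variation.

Let $\varphi,\psi\in C_c^\infty(\mathcal O)$. Let $(m_n,F_n)$ and $(m_n',F_n')$ be the fields associated with $(f_n,\varphi)$ and $(g_n,\psi)$, and denote their divergences by $\Sigma_n$ and $\Sigma_n'$. Put $P_n=\int_{-\infty}^ym_n$. Integrating $\ddt\int P_nm_n'\dd y$ in time gives
\[
\iint(F_nm_n'-m_nF_n')=\iint P_n\Sigma_n'+\iint m_n'\int_{-\infty}^y\Sigma_n .
\]
Here $P_n$ is bounded, and $\Sigma_n'\to0$ in $L^1$ by \eqref{mom}. Also, $\Sigma_n$ is the sum of a term tending to zero in $L^1$ and a term bounded in $L^2(2,3;L^1)$. The function $m_n'$ is bounded in $L^\infty(2,3;L^1)$ and tends to zero in $L^2(2,3;L^1)$. So the right side tends to zero. This means that
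\begin{equation}\label{two}
\int\delta_hu_{n,2}(t,x,y)\,\varphi(t,x,y)\,\psi(t,x+h,y)\dd\pi_n\longrightarrow0,
\end{equation}
where $\mathrm d\pi_n=f_n(t,x,y)\,g_n(t,x+h,y)\dd t\dd x\dd y\dd h$.

Let $\pi\le\mu\otimes\mathrm dh$ be a weak limit of $\pi_n$. For $h$ in a bounded set, the $t$-marginals of $\pi_n$ have uniformly bounded densities. By \eqref{conv} we may therefore pass to the limit in \eqref{two}. Since $\varphi$ and $\psi$ are arbitrary, $\delta_hv_2=0$ holds $\pi$-almost everywhere.

On the other hand,
\[
f_n(x)\big(1-g_n(x+h)\big)=\frac{f_n(x)}{1+f_n(x+h)}\le|\delta_hf_n(x)|+g_n(x+h),
\]
and $\|\delta_hf_n\|_{L^1(\mathcal O)}\le C|h|$ by \eqref{BV} and \eqref{good}. So $\mu\otimes\mathrm dh-\pi$ gives mass at most $C\ell^2$ to the set $\{0<h<\ell\}$. Hence, for each $\ell>0$ there is $h\in(\ell/2,\ell)$ with
\begin{equation}\label{flat}
\mu\big(\{\delta_hv_2\ne0\}\big)\le C\ell .
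\end{equation}

{\bf Step 2: $\mu$ reaches the far field.} Let $\tilde f_n$ solve $\cT_n\tilde f_n=0$ with $\tilde f_n(1)=f_n(1)$. Then $\|\tilde f_n(t)-f_n(t)\|_{L^1}\le|\varkappa_n|$, so $\tilde f_n$ also converges to $\mu$. Moreover, $\tilde f_n(t)$ is the distribution at time $t$ of the diffusion
\[
\mathrm dx_t=u_{n,1}\dd t+\sqrt2\dd\mathsf B_t,\qquad\mathrm dy_t=u_{n,2}\dd t,
\]
with initial distribution $f_n(1)$, where $\mathsf B$ is a Brownian motion. By \eqref{contra} and \eqref{good}, an initial mass of at least $\mathfrak m/2$ lies in a fixed ball. Trajectories starting in this ball satisfy $|y_t|\le H$ for $t\le3$, with $H$ independent of $n$.

Fix such a starting point. By Girsanov's theorem \cite{KaS}, there is a probability $\mathbb Q$ under which $x_t/\sqrt2$ is a Brownian motion, and
\[
\mathbb E\Big(\frac{\mathrm d\mathbb Q}{\mathrm d\mathbb P}\Big)^2\le\exp\Big(\frac12\int_1^3\|u_n\|_{L^\infty}^2\dd t\Big)\le C .
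\]
Thus $\mathbb P(\mathcal A)\ge c\,\mathbb Q(\mathcal A)^2$ for every event $\mathcal A$. For $R\ge1$, it follows that
\begin{equation}\label{Gir}
\mu\big(E\times[-H,H]\big)\ge e^{-CR^2}|E|^2\qquad\text{for Borel sets }E\subset(2,3)\times(R,R+1).
\end{equation}
Indeed, this bound holds for each $\tilde f_n$. It passes to the limit for compact $E$, and extends to Borel sets by inner regularity.

{\bf Step 3: $v_2$ is not locally constant in the far field.} For $0<h<\frac12$ and large $R$, put
\[
\Phi(t,x)=\sup_{|y|\le H}\Big|\frac{\delta_hv_2(t,x,y)}h+\frac\Gamma{2\pi R^2}\Big| .
\]
We claim that
\begin{equation}\label{far}
\int_2^3\!\!\int_R^{R+1}\Phi\dd x\dd t\le CR^{-3}+CR^{-5}\log\frac1h .
\end{equation}
By \eqref{conv}, it suffices to prove this for $u_{n,2}$. Let $\chi(x)$ be a cutoff equal to $1$ for $|x-R|\le3$ and to $0$ for $|x-R|\ge4$, with bounded derivative.

Consider first $(1-\chi)\omega_n$, and a point $z\in[R,R+2]\times[-H,H]$. For $|z'|\le R/2$,
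\[
\partial_xK_2(z-z')=-\frac1{2\pi R^2}+O\big(\langle z'\rangle R^{-3}\big).
\]
On the rest of the support of $1-\chi$ this kernel is bounded, and $|\omega_n|$ has mass $O(R^{-10})$ outside the ball $|z'|\le R/2$. Hence
\[
\partial_xK_2*\big((1-\chi)\omega_n\big)(z)=-\frac\Gamma{2\pi R^2}+O(R^{-3}).
\]

For the remaining part, $h^{-1}\delta_h\big(K_2*(\chi\omega_n)\big)=k_h*\partial_x(\chi\omega_n)$, where
\[
k_h(x,y)=\frac1{4\pi h}\log\frac{(x+h)^2+y^2}{x^2+y^2},\qquad\int_{-5}^5\sup_y|k_h|\dd x=\int_{-5}^5|k_h(x,0)|\dd x\lesssim\log\frac1h .
\]
By \eqref{BV} and \eqref{good}, $\|\partial_x(\chi\omega_n)\|_{L^1}\lesssim R^{-5}(1+\cI_n^{1/2})$. This proves \eqref{far}.

Now take $\ell=e^{-R^{5/2}}$, and $h$ as in \eqref{flat}. The right side of \eqref{far} is $O(R^{-5/2})$. For large $R$, the set $E=\{\Phi<\Gamma/(2\pi R^2)\}$ therefore has measure at least $\frac12$. On $E\times[-H,H]$ we have $\delta_hv_2\ne0$. By \eqref{flat} and \eqref{Gir},
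\[
\tfrac14e^{-CR^2}\le Ce^{-R^{5/2}},
\]
which is false for large $R$.
\end{proof}

\subsection{The two signs must meet}

Let $\sigma_n=|\varkappa_n|^{1/2}+1/n$ and $N_n=\log(1/\sigma_n)$, so that $N_n\to\infty$. For large $n$ define
\[
\gamma_n(r)=\frac{\log(1+r/\sigma_n)-\log(1+r)}{N_n},\qquad g_n^\pm=\gamma_n(f_n^\pm).
\]
The function $\gamma_n$ increases from $0$ to $1$, and $\gamma_n(r)\to1$ for each $r>0$. It satisfies $\gamma_n'(0)\le1/\sigma_n$ and $-\gamma_n''\ge N_n(\gamma_n')^2$. By \eqref{ren},
\[
\cT_ng_n^\pm\ge N_n|\partial_xg_n^\pm|^2-\varkappa_n/\sigma_n,\qquad\text{with }|\varkappa_n|/\sigma_n\to0 .
\]
The left side is bounded in distributions. Hence $\cT_ng_n^\pm$ is locally bounded in total variation, and $\partial_xg_n^\pm\to0$ in $L^2_{\rm loc}$. Along a subsequence, $g_n^\pm$ converges weakly-$*$ to a function $g^\pm(t,y)\in[0,1]$ that does not depend on $x$. By \eqref{conv},
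\begin{equation}\label{super}
\partial_tg^\pm+\nabla\cdot(vg^\pm)\ge0\qquad\text{on }(1,\infty)\times\R^2 .
\end{equation}
By Lemma \ref{lem:conc}, applied to this subsequence, neither $g^+$ nor $g^-$ vanishes identically for $2<t<3$.

{\bf Averages of $v_2$.} Fix a probability density $\chi\in C_c^\infty(1,2)$. For $L\ne0$ put
\[
c_L(t,y)=\int\chi(r)\,v_2(t,Lr,y)\dd r=\frac1L\int\Theta\Big(\frac{x'}L,\frac{y-y'}L\Big)\,\bar\omega(t,\mathrm dx'\mathrm dy'),
\]
where $\Theta(x,y)=\int\chi(r)K_2(r-x,y)\dd r$. By \eqref{BS}, $\Theta$ is a constant multiple of $e^{-|y|\Lambda_1}$ applied to the Hilbert transform of $\chi$. It is therefore bounded and Lipschitz. Also $\Theta_0=\Theta(0,0)>0$. By \eqref{good},
\begin{equation}\label{cL}
\Big|c_L-\frac{\Theta_0\Gamma}L\Big|\le\frac{C(t+|y|)}{L^2},\qquad|\partial_yc_L|\le\frac C{L^2}.
\end{equation}
In particular $v_2(t,\cdot,y)$ takes both signs, so it is never constant.

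{\bf The limits have disjoint supports.} Consider the fields associated with $(g_n^+,\varphi)$ and $(g_n^-,\psi)$, for test functions $\varphi,\psi$. They are bounded in $L^4$ by the first estimate in \eqref{ub}. Their divergences are bounded in total variation by \eqref{mom}. So Lemma \ref{lem:dc} applies, and
\[
\int\big(u_{n,2}(x')-u_{n,2}(x)\big)g_n^+(x)g_n^-(x')\varphi(x)\psi(x')
\longrightarrow\int\big(v_2(x')-v_2(x)\big)g^+g^-\varphi(x)\psi(x').
\]
Here we suppress the variables $(t,y)$ and integrate in $(t,x,x',y)$. Since $g_n^+g_n^-=0$,
\[
g_n^+(x)g_n^-(x')\le|g_n^-(x')-g_n^-(x)|,
\]
which tends to zero in $L^2_{\rm loc}$. Hence the limit vanishes for all $\varphi,\psi$. As $v_2(t,\cdot,y)$ is not constant, we conclude that
\begin{equation}\label{disj}
g^+g^-=0\quad\text{almost everywhere.}
\end{equation}

{\bf The supports intersect.} Let $L=L(t)$ be smooth and nonzero. Test \eqref{super} with $|L|^{-1}\chi(x/L)$ times a nonnegative test function of $(t,y)$. Since $g^\pm$ does not depend on $x$ and $\nabla\cdot v=0$, we obtain
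\[
\partial_tg^\pm+\partial_y(c_Lg^\pm)-g^\pm\partial_yc_L\ge0 .
\]
The field $c_L$ is Lipschitz in $y$, so $g^\pm$ is nondecreasing along almost every integral curve of $\dot y=c_L(t,y)$. Taking $L$ constant and letting $L\to\infty$, we also get $\partial_tg^\pm\ge0$.

For almost every $t_0>3$, we can therefore find sets $A^\pm$ of positive measure on which $g^\pm(t_0,\cdot)>0$. After shrinking them, we may assume that they lie in two disjoint subintervals of a bounded interval $I$. Then $g^->0$ almost everywhere on $(t_0,\infty)\times A^-$.

Take $L(t)=\pm Nt$, with the sign $+$ if $A^-$ lies above $A^+$ and the sign $-$ otherwise. For large $N$, \eqref{cL} shows that on $I$ the field $c_L$ points from $A^+$ towards $A^-$, and that
\[
|c_L|\ge\frac{\Theta_0\Gamma}{2Nt}.
\]
This speed is not integrable in time. Every integral curve starting in $A^+$ at time $t_0$ therefore crosses all of $A^-$. Being locally Lipschitz, it spends a set of times of positive measure in $A^-$. The function $g^+$ is positive along almost all of these curves, and the flow is locally bi-Lipschitz. By Fubini's theorem, $g^+g^->0$ on a set of positive measure. This contradicts \eqref{disj}. Hence \eqref{contra} is false, and Theorem \ref{thm3} is proved. \qed

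\end{document}
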